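\documentclass[twoside,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vr}{\varrho}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cc}{\mathsf c}
\newcommand{\cs}{\mathsf s}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}

\title[Entanglement of disjoint blocks of spins]{Scaling limits of the von Neumann entropy and the negativity of disjoint blocks in critical spin chains}
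\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider finitely many large, separated blocks of spins in the ground state of a critical chain that is solvable by the Jordan--Wigner transformation, such as the XX chain or the critical Ising chain. We prove that the von Neumann mutual information, the R\'enyi mutual information of every order $\alpha>0$, and the logarithmic negativity converge in the scaling limit. The limits are M\"obius invariant and depend on the chain only through its central charge. The limiting negativity is positive at all distances. For two blocks in the XX chain we express the limiting mutual information as an integral of elementary functions. No continuation in a replica index is used. The proofs combine a localization argument for block Toeplitz matrices with piecewise continuous symbols and a principle that reduces Schatten norms to correlation functions.
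\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a finite set $A\subset\Z$, let $\rho_A$ be the reduced density matrix of the spins in $A$ in the ground state of an infinite chain. Its entropies are
$$
S_\alpha(\rho_A)=\frac{\log\Tr\rho_A^\alpha}{1-\alpha}\quad(\alpha>0,\ \alpha\ne1),\qquad S_1(\rho_A)=-\Tr\rho_A\log\rho_A .
$$
Suppose that the Jordan--Wigner transformation turns the chain into free fermions. If $A$ is a single block, then $S_\alpha(\rho_A)$ is the trace of a function of a block Toeplitz matrix, and the symbol has jumps when the chain is critical. This links entanglement to Fisher--Hartwig asymptotics, as in the work of Jin and Korepin \cite{JK} on scalar symbols and of Basor, Ehrhardt and Virtanen \cite{BEV} on matrix symbols. Sets that are not contiguous were left open in \cite{BEV}.

Here $A$ will be a union of large blocks separated by large gaps. The new difficulty is that the Jordan--Wigner strings run through the gaps. As a result $\rho_A$ is a sum of noncommuting Gaussian operators \cite{IP,FC}. Its integer moments are still sums of determinants, but no such formula is available for $S_1(\rho_A)$. The same is true of the negativity, the standard measure of the entanglement between two of the blocks.

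We prove that the mutual information, for every $\alpha>0$, and the negativity have universal, conformally invariant scaling limits. For two blocks in the XX chain with cross ratio $x=\sin^2(\pi t/2)$, the von Neumann mutual information tends to
$$
-\frac13\log(1-x)+\frac1{4\pi}\int_0^\infty
\frac{k\,\arg\big[(1+e^{-t(k-i\pi)})(1+e^{-(1-t)(k-i\pi)})\big]}{\cosh^2(k/2)}\,dk .
$$

The results are stated in Section \ref{s:main}, and Section \ref{s:prelim} sets up the operator theory. Section \ref{s:first} contains the two main steps. First, Schatten norms of expressions built from a density matrix and bounded operators are controlled by correlation functions in real time. Second, the strings can be localized at the ends of the blocks, which forces these correlation functions to converge. The theorems are proved in Section \ref{s:final}, and Section \ref{s:ex} gives examples.

\subsection{Earlier work}
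If the strings are discarded, one obtains the entropy of blocks of \emph{fermions}. Its continuum value is due to Casini, Fosco and Huerta \cite{CFH}, with a rigorous treatment for $\alpha=1$ by Longo and Xu \cite{LX}. A lattice version was conjectured in \cite{AEF}, and two blocks separated by one site were analyzed in \cite{BGI}.

For blocks of \emph{spins}, conformal field theory predicts a different answer. It was found for $\alpha=2$ in \cite{FPS} and, in terms of Riemann theta functions, for all integers $\alpha\ge2$ by Calabrese, Cardy and Tonni \cite{CCT09,CCT11}; see \cite{CTT} for more blocks. The continuation to $\alpha=1$ is posed as an open problem in \cite{CCT11,CTT}. It has been approached by numerical extrapolation \cite{DCT,DDW,RVJN} and by long-distance expansions \cite{CCT11,Jia}. A continuation alone would not identify the limit of the lattice entropy, since that requires an interchange of limits.

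Scale invariance of the negativity of separated blocks was observed numerically in \cite{WMB} and predicted by the replica method in \cite{CCT12}. The partial transpose is again a sum of Gaussian operators \cite{EZ}, and the obstacle is its trace norm. We know of no published proof that either the von Neumann mutual information or the negativity of such blocks of spins converges.

Several of our tools are adapted from elsewhere. Proposition \ref{p:transfer} is an elementary version of Haagerup's construction of noncommutative $L^p$ spaces \cite{Ha}, whose behavior under ultraproducts was described by Raynaud \cite{Ra}. Lemma \ref{l:fock} is a form of the Shale--Stinespring criterion \cite{Ar}. Lemma \ref{l:flat} is the diagonalization of \cite{CH,LMR}. Positivity of the negativity follows an argument of Verch and Werner \cite{VW}. The last step for the XX chain resembles the solution of the spin-boson model at its free fermion point \cite{GHM}.

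\section{Basic definitions and statement of the main results}\label{s:main}

Let $q(\theta)$ be a $2\pi$-periodic function whose values are orthogonal projections in $\C^2$, with $\overline{q(-\theta)}=I-q(\theta)$. We call $q$ \emph{critical} if it has finitely many jumps $\theta_r$, it is $C^\infty$ up to the endpoints of the arcs between them, the two limits $q(\theta_r\pm0)$ commute, and the \emph{central charge}
$$
c=\frac14\sum_r\rank\big(q(\theta_r+0)-q(\theta_r-0)\big)
$$
is positive. Let $Q=(q_{n-l})$ be the Laurent operator on $\ell^2(\Z)^2$ formed from the Fourier coefficients of $q$. On a finite interval of $\Z$ introduce the Majorana operators
$$
\gamma_{n,1}=\sigma^x_n\prod_{l<n}\sigma^z_l,\qquad \gamma_{n,2}=\sigma^y_n\prod_{l<n}\sigma^z_l .
$$
The state of the chain is the even state given by Wick's rule with two-point function $2(I-Q)$. The ground states of the XX chain ($c=1$) and of the critical Ising chain ($c=1/2$) are of this form; see Example \ref{e:xy}.

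Fix $m\ge2$ and real numbers $a_1<b_1<\dots<a_m<b_m$. Let $L\to\infty$, and let $A_j=[a_j^L,b_j^L)\cap\Z$, where $a_j^L/L\to a_j$ and $b_j^L/L\to b_j$. Put $A=A_1\cup\dots\cup A_m$ and
$$
I_\alpha^L=\sum_{j=1}^mS_\alpha(\rho_{A_j})-S_\alpha(\rho_A),\qquad
x_{ij}=\frac{(b_i-a_i)(b_j-a_j)}{(a_j-a_i)(b_j-b_i)}\quad(i<j).
$$
A function of $a_1,\dots,b_m$ is called \emph{M\"obius invariant} if it is unchanged by every increasing real M\"obius map with no pole in $[a_1,b_m]$.

\begin{theorem}\label{t:ent}
Let $q$ be critical and $\alpha>0$, the value $\alpha=1$ included. Then
$$
\lim_{L\to\infty}I_\alpha^L=-\frac c6\Big(1+\frac1\alpha\Big)\sum_{i<j}\log(1-x_{ij})+\Delta_\alpha ,
$$
where $\Delta_\alpha$ is a finite, M\"obius invariant function of the endpoints which depends on $q$ only through $c$.
\end{theorem}

Let $\Lambda$ be a nonempty proper subset of $\{1,\dots,m\}$, and let $\Gamma$ denote transposition on the spins in the blocks $A_j$ with $j\in\Lambda$. The logarithmic negativity is $\mathcal E^L=\log\|\rho_A^\Gamma\|_1$.

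\begin{theorem}\label{t:neg}
Let $q$ be critical. Then $\mathcal E^L$ converges as $L\to\infty$. The limit is finite, strictly positive and M\"obius invariant, and it depends on $q$ only through $c$.
\end{theorem}

For $m=2$ both limits are therefore functions of $c$ and $x=x_{12}$ alone. In one case we can evaluate the first of them.

\begin{theorem}\label{t:xx}
Let $m=2$ and $c=1$. Write $x=\sin^2(\pi t/2)$ with $0<t<1$, and put
$$
\delta_t(k)=\arg\big(1+e^{-t(k-i\pi)}\big)+\arg\big(1+e^{-(1-t)(k-i\pi)}\big),\qquad k>0,
$$
with principal values. Then
\begin{align*}
\Delta_\alpha&=\frac{\alpha}{\pi(\alpha-1)}\int_0^\infty\Big(\frac1{e^k+1}-\frac1{e^{\alpha k}+1}\Big)\delta_t(k)\,dk\qquad(\alpha\ne1),\\
\Delta_1&=\frac1{4\pi}\int_0^\infty\frac{k\,\delta_t(k)}{\cosh^2(k/2)}\,dk .
\end{align*}
\end{theorem}

\section{Preliminaries and auxiliary results}\label{s:prelim}

We write $\|\cdot\|_p$ for the Schatten quasinorms and $M$ for constants independent of $L$. The index $L$ is usually omitted. For $j<m$ the gap $B_j$ lies between $A_j$ and $A_{j+1}$, while $B_m$ is the unbounded gap. Put $B=\bigcup B_j$. The projection onto a set $I$ is $\chi_I$, and $\chi_j=\chi_{A_j}$. The same letters denote the limiting subsets of $\R$.

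\subsection{The reduced density matrix}
Extend the Majorana operators linearly to fields $\gamma(f)$. Thus $\gamma(f)^*=\gamma(\bar f)$, $\|\gamma(f)\|\le\sqrt2\|f\|$, and the expectation of $\gamma(f)^*\gamma(f')$ is $2\langle f,(1-Q)f'\rangle$. Every real orthogonal matrix $g$ is the \emph{rotation} of a \emph{Gaussian unitary} $G$, unique up to a phase, with $G\gamma(f)=(\det g)\gamma(gf)G$. It is even if $\det g=1$ and odd otherwise.

We first pass to finite dimensions. Replace $\ell^2(\Z)^2$ by $\mathcal K+Q\mathcal K$, where $\mathcal K$ consists of the sequences supported in $[-L^2,L^2]$. This space is invariant under $Q$, conjugation and all $\chi_j$, $\chi_{B_j}$. Adjoin to $A_1$ uncorrelated spins in a pure Gaussian state, so that $\chi_A$ and $\chi_B$ get equal rank. Neither step changes $I^L_\alpha$ or $\mathcal E^L$.

Next perturb $Q$, among the projections with $\bar Q=1-Q$, so that $\chi_AQ\chi_B$ becomes invertible. This is possible because the determinant of that block is real analytic on both components of this manifold. It is nonzero at the projections $\frac12\left(\begin{smallmatrix}1&io\\-io^T&1\end{smallmatrix}\right)$, $o$ orthogonal, which meet both components. We take the perturbation so small that its effect on $I^L_\alpha$ and $\mathcal E^L$, and its size in every $\|\cdot\|_p$, tend to zero.

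Put $C=\chi_AQ\chi_A=(1+e^k)^{-1}$ and $h=C(1-C)$. The polar decomposition gives
\begin{equation}\label{halmos}
Q=\begin{pmatrix}C&h^{1/2}w\\ w^*h^{1/2}&w^*(1-C)w\end{pmatrix},
\end{equation}
where $iw$ is real orthogonal. Let $\cA$ be the matrix algebra generated by the fields in $A$, and let $\rho\in\cA$ be the Gaussian density matrix with covariance $C$. Then
\begin{equation}\label{kms}
\rho^z\gamma(f)\rho^{-z}=\gamma(e^{-zk}f).
\end{equation}
Let $U_j\in\cA$ be the parity of the block $A_j$, with rotation $u_j=1-2\chi_j$. We identify $\cA$ with $\cA_1\otimes\dots\otimes\cA_m$, where $\cA_j$ is generated by the operators $U_1\cdots U_{j-1}\gamma(\chi_jf)$. Put
$$
C_j=\chi_jC\chi_j,\qquad C_0=\textstyle\sum_j C_j,\qquad \pi_j=w\chi_{B_j}w^*,\qquad p_j=1-2\pi_j .
$$
The product $\rho_0=\rho_{A_1}\otimes\dots\otimes\rho_{A_m}$ is Gaussian with covariance $C_0$.

\begin{lemma}\label{l:rdm}
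There are commuting, even, selfadjoint Gaussian unitaries $P_1,\dots,P_{m-1}$ in $\cA$, with rotations $p_j$, such that $\rho_A=XX^*$. Here
$$
X=T(\rho^{1/2}),\qquad T=\prod_{i<j}T_{ij},\qquad T_{ij}(Z)=\tfrac12(Z+U_jZ+ZP_i-U_jZP_i).
$$
Changing the sign of a $P_i$ does not affect $I_\alpha^L$ or $\mathcal E^L$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the Fock vector of $Q$, and let $\Theta_i$ be the parity of $B_i$. Put $\mathsf Z=\prod_{i<j}\frac12(1+U_j+\Theta_i-U_j\Theta_i)$, a selfadjoint unitary. For $f$ supported in $A_j$ we have $\mathsf Z\gamma(f)\mathsf Z=\Theta_1\cdots\Theta_{j-1}\gamma(f)$. So $\mathsf Z\cA_j\mathsf Z$ is the spin algebra of $A_j$, and $\rho_A$ is the state of $\mathsf Z\Omega$ on $\cA$.

Identify $b\Omega$ with $b\rho^{1/2}$ for $b\in\cA$. If $f$ is supported in $B$, then $f+e^{-k/2}wf$ lies in the range of $Q$, so its field annihilates $\Omega$. By \eqref{kms}, $\gamma(f)\Omega$ corresponds to $-\rho^{1/2}\gamma(wf)$. Now $\Theta_i$ is a multiple of the product of the fields over a real orthonormal basis of the range of $\chi_{B_i}$. Hence it acts as right multiplication by an operator $P_i$ as described. Finally, a change of sign of $P_i$ multiplies $X$ on the left by $U_{i+1}\cdots U_m$.
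\end{proof}

\subsection{Convergent sequences of matrices}
Let $\mathcal P_\pm$ be the span of the sequences $n\mapsto e^{-in\theta_r}v$ with $(q(\theta_r+0)-q(\theta_r-0))v=\pm v$. Both spaces are invariant under conjugation. Both have dimension $2c$, because $\Tr q$ is periodic and locally constant off the jumps. Choose real bases $\varphi_\mu$ of them, orthonormal in the mean, and define
$$
E_L:L^2(\R)^{4c}\to\ell^2(\Z)^2,\qquad (E_LF)(n)=\sum_\mu\varphi_\mu(n)\,L^{1/2}\int_{n/L}^{(n+1)/L}F_\mu .
$$
We compose $E_L$ with the projection onto $\mathcal K+Q\mathcal K$. These maps are real and uniformly bounded, and $\|E_LF\|\to\|F\|$. Let $\Pi_\pm$ be the Hardy projections in $L^2(\R)$, and let $Q_\infty$ act as $\Pi_\mp$ on the components coming from $\mathcal P_\pm$.

A bounded sequence $Z_L$ \emph{converges} to $Z$ if $Z_LE_L-E_LZ$ and $Z_L^*E_L-E_LZ^*$ tend to zero strongly. Convergent sequences form a $*$-algebra. A bounded function of a convergent selfadjoint sequence converges if the function is continuous off a finite set containing no eigenvalue of the limit. Unitary polar parts converge if the limit is injective with dense range.

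Let $\cI$ consist of the sequences $K_L$ that are bounded in $\|\cdot\|_p$ for every $p>0$ and satisfy $\|K_L-E_LKE_L^*\|_2\to0$ for some Hilbert--Schmidt operator $K$. This is an ideal, and we write $\equiv$ for equality modulo $\cI$. By H\"older's inequality the convergence also holds in trace norm. Hence $\Tr K_L\to\Tr K$ and $\det(1+K_L)\to\det(1+K)$.

\begin{lemma}\label{l:lattice}
The sequences $Q$ and $\chi_I$ converge to $Q_\infty$ and $\chi_I$. If $I,I'$ are finite unions of intervals whose limits are a positive distance apart, and $I$ is bounded, then $\chi_IQ\chi_{I'}\in\cI$.
\end{lemma}

\begin{proof}
The claim about $\chi_I$ is clear. For $Q$ it suffices to test on $F$ whose Fourier transform is smooth with compact support in $\R\setminus\{0\}$. The Fourier series of $E_LF$ then concentrates within $O(1/L)$ of the jumps, where $q$ may be replaced by its one-sided limits.

Integration by parts gives, for every $N$,
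$$
q_n=\sum_r\sum_{l=1}^Nc_{rl}e^{-in\theta_r}n^{-l}+O(|n|^{-N-1}),\qquad c_{r1}=\frac{q(\theta_r+0)-q(\theta_r-0)}{2\pi i}.
$$
The terms with $l=1$ discretize the kernel of $Q_\infty$. The rest contributes $O(1/L)$ to the Hilbert--Schmidt norm of $\chi_IQ\chi_{I'}$.

For the bound in $\|\cdot\|_p$, $p\le1$, take $N\ge1/p$. The remainder has rank $O(L)$ and norm $O(L^{-N})$. Cut $I$ into boundedly many pieces shorter than half the distance to $I'$, and expand $(n-n')^{-l}$ about the center of each piece. This gives a series of operators of bounded rank with geometrically decreasing norms.
\end{proof}

Let $\cD$ be the set of continuous functions $f$ on $[0,1]$, smooth in $(0,1)$, such that for some $\beta\in(0,1)$ and all $n$
$$
[f]_{\beta,n}=\max_{1\le l\le n}\,\sup_{0<\la<1}(\la(1-\la))^{l-\beta}|f^{(l)}(\la)|<\infty .
$$
Such an $f$ is a limit of polynomials in $[\,\cdot\,]_{\beta',n}$ for $\beta'<\beta$. We use Sobolev's inequality \cite[Thm.~2.4]{So}, applied at both endpoints: for $0<\sigma<\beta$ and $0<p\le1$ there are $n$ and $M$ such that
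\begin{equation}\label{sob}
\|f(C')Z-Zf(C'')\|_p\le M[f]_{\beta,n}\|Z\|^{1-\sigma}\|C'Z-ZC''\|_{\sigma p}^\sigma
\end{equation}
for all operators $0\le C',C''\le1$.

\begin{lemma}\label{l:calc}
Let $Z$ and $0\le C',C''\le 1$ be convergent sequences, and let $f\in\cD$.
\begin{enumerate}
\item[(a)] If $C'Z\equiv ZC''$, then $f(C')Z\equiv Zf(C'')$.
\item[(b)] If $hZ\equiv0$ and $f(0)=f(1)=0$, then $f(C)Z\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear for polynomials and extends by \eqref{sob}. For (b), let $e_n$ be the spectral projection of $h$ for $(2^{-n-1},2^{-n}]$. The singular values satisfy $s_j(e_nZ)\le\min(M,2^{n+1}s_j(hZ))$. So for $p\le1$,
$$
\|f(C)e_nZ\|_p^p\le M2^{-\beta pn}\,2^{\beta pn/2},
$$
by the bound on $\|hZ\|_{\beta p/2}$. Thus $f(C)Z$ is uniformly approximated in every $\|\cdot\|_p$ by sequences $\tilde f(C)hZ\in\cI$ with $\tilde f$ continuous.
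\end{proof}

\subsection{The limit operators}
Put
$$
\zeta(z)=-\prod_j\frac{z-a_j}{z-b_j}=-1+\sum_j\frac{r_j}{b_j-z},\qquad e(z)=\Big(\frac{\sqrt{r_j}}{b_j-z}\Big)_{j=1}^m .
$$
The $r_j$ are positive. The function $\zeta$ increases from $0$ to $\infty$ on each block and from $-\infty$ to $0$ on each gap.

\begin{lemma}\label{l:flat}
The map $F\mapsto e\cdot(F\circ\zeta)$ is a real unitary from $L^2(\R)^m$ onto $L^2(\R)$ which intertwines the Hardy projections. Write $\zeta=\pm e^y$ and $D=-i\,d/dy$. On a component where $Q_\infty=\Pi_\pm$, the limit of $C$ becomes $(1+e^{\mp2\pi D})^{-1}$. The limits of $\chi_j$ and $\pi_j$ become multiplication by the projections onto $e(z)$ and $e(z')$, where $z\in A_j$, $z'\in B_j$ and $\zeta(z)=-\zeta(z')=e^y$.
\end{lemma}

\begin{proof}
We have $e(z)\cdot e(z')=(\zeta(z)-\zeta(z'))/(z-z')$. So the vectors $e(z)/\sqrt{\zeta'(z)}$ over one value of $\zeta$ form an orthonormal basis, which gives unitarity. For nonreal $\mu$, the entries of $e/(\zeta-\mu)$ are rational, vanish at infinity, and have all their poles in the half-plane of $\mu$. Hence both Hardy spaces are preserved.

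The formula for $C$ is the Mellin transform of $\Pi_\pm$ on a half-line. The off-diagonal block is a unimodular constant times the positive, injective operator with kernel $1/(2\pi(\zeta+|\zeta'|))$. So $w$ converges to a constant times the reflection $\zeta\mapsto-\zeta$.
\end{proof}

The case $m=1$ of the same computation describes the limit of each $C_j$.

By Lemma \ref{l:lattice} and \eqref{halmos}, $C$ commutes with every $\chi_j$ and $\pi_j$ modulo $\cI$. In particular $C\equiv C_0$. By Lemma \ref{l:calc}, $h\pi_j\equiv h^{1/2}\pi_jh^{1/2}=\chi_AQ\chi_{B_j}Q\chi_A$. If $i\ne l$, we can split $B_j$ into a part away from $A_i$ and a part away from $A_l$. Therefore
\begin{equation}\label{local}
h\chi_i\pi_j\chi_l\equiv0\quad(i\ne l),\qquad h\chi_i\pi_j\equiv0\quad(\text{$B_j$ not adjacent to $A_i$}).
\end{equation}

We call an object \emph{universal} if it depends only on $\alpha$ and on the limit operators $Q_\infty$, $\chi_j$, $\chi_{B_j}$. These operators depend on $q$ only through $c$. A real M\"obius map acts on $L^2(\R)$ by a real unitary commuting with $\Pi_\pm$, and composing $E_L$ with it preserves all of the above. So a universal number is M\"obius invariant and depends on $q$ only through $c$.

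\section{Localization: First results}\label{s:first}

\subsection{The Gaussian part}
Let $\eta_\alpha(\la)$ be the entropy of order $\alpha$ of the distribution $(\la,1-\la)$. Then $\eta_\alpha\in\cD$ and $S_\alpha(\rho)=\frac12\Tr\eta_\alpha(C)$.

\begin{proposition}\label{p:gauss}
$S_\alpha(\rho_0)-S_\alpha(\rho)\to-\frac c6(1+\frac1\alpha)\sum_{i<j}\log(1-x_{ij})$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:calc}, $\eta_\alpha(C_0)-\eta_\alpha(C)\in\cI$, so its trace converges to that of the limit operator. For a compact set $I$ inside $A$, Lemma \ref{l:flat} gives in the limit
$$
\Tr\chi_I\eta_\alpha(C)\chi_I=\frac{4c}{4\pi^2}\int_0^1\frac{\eta_\alpha(\la)\,d\la}{\la(1-\la)}\int_I(\log\zeta)'dz=\frac c6\Big(1+\frac1\alpha\Big)\int_I(\log\zeta)'dz .
$$
For $C_0$, replace $\zeta$ on $A_j$ by $\zeta_j=(z-a_j)/(b_j-z)$. Subtract, let $I$ increase to $A$, and use $\int_{A_i}(\log|\zeta_j|)'dz=\int_{A_j}(\log|\zeta_i|)'dz=\log(1-x_{ij})$.
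\end{proof}

\subsection{Schatten norms from correlation functions}
Let $\vr_L$ be injective density operators on separable Hilbert spaces. Put $\omega(Z)=\Tr\vr Z$ and $\sigma_\tau(Z)=\vr^{i\tau}Z\vr^{-i\tau}$. Let $\mathcal B$ be a $*$-algebra of bounded sequences of operators. Its \emph{correlation functions} are the numbers $\omega(\sigma_{\tau_1}(G_1)\cdots\sigma_{\tau_l}(G_l))$ with $G_i\in\mathcal B$ and $\tau_i\in\R$.

\begin{proposition}\label{p:transfer}
Suppose that all correlation functions converge. Let $p>0$, $d\ge1$, and let $Y$ be a fixed finite sum of terms $G_0\vr^{1/dp}G_1\cdots\vr^{1/dp}G_d$ with $G_i\in\mathcal B$. Then $\|Y\|_p$ converges, and the limit depends only on the limits of the correlation functions.
\end{proposition}

\begin{proof}
Let $n(\la;Z)$ count the singular values of $Z$ above $\la$. For a family $Z(s)$, $s\in\R$, put $\mathsf n(\la;Z)=\int e^{-s}n(\la;Z(s))\,ds$. Replacing $\vr$ by $e^s\vr$ turns $Y$ into $Y(s)=e^{s/p}Y$, and
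$$
\mathsf n(\la;Y)=\la^{-p}\|Y\|_p^p,\qquad \mathsf n(\la;e^s\vr)=1/\la .
$$
Given $\delta>0$, choose $\phi\in C_c^\infty(0,\infty)$ with $0\le\phi(\la)\le\la^{1/dp}$ and with equality on $[\delta',1/\delta]$. Let $Y_\phi(s)$ result from replacing each $\vr^{1/dp}$ by $\phi(e^s\vr)$. If $\delta'$ is small enough, then $Y(s)-Y_\phi(s)$ is an operator of norm at most $\delta$ plus one of rank at most $Mn(1/\delta;e^s\vr)$. Weyl's inequalities give
\begin{equation}\label{weyl}
\mathsf n(\la+\delta;Y_\phi)-M\delta\le\la^{-p}\|Y\|_p^p\le\mathsf n(\la-\delta;Y_\phi)+M\delta .
\end{equation}

The function $\mathsf n(\,\cdot\,;Y_\phi)$ is the tail of a measure on $(0,\infty)$ with uniformly bounded mass and support. Its moments of positive even order are sums of terms
$$
\int e^{-s}\Tr\prod_{i=1}^l\phi(e^s\vr)G_i\,ds
=2\pi\int_{\tau_1+\dots+\tau_l=0}\ \prod_i\hat\phi_i(\tau_i)\ \omega\big(\vr^{i\tau_1}G_1\cdots\vr^{i\tau_l}G_l\big).
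$$
Here the Schwartz functions $\hat\phi_i$ are defined by $\phi(\la)/\la=\int\hat\phi_1\la^{i\tau}d\tau$ and $\phi(\la)=\int\hat\phi_i\la^{i\tau}d\tau$ for $i>1$, and the identity is Fourier inversion. The last factor is a correlation function, so the moments converge by dominated convergence. Hence the measures converge vaguely on $(0,\infty)$.

Applying \eqref{weyl} at $\la=1$ and $\la=1-3\delta$, we get
$$
\limsup\|Y\|_p^p\le(1-3\delta)^{-p}\liminf\|Y\|_p^p+2M\delta .
$$
Now let $\delta\to0$. The last assertion follows by interlacing two sequences.
\end{proof}

\subsection{A limiting Fock space}
In the rest of this section $\vr$ is either $\rho^\alpha/\Tr\rho^\alpha$ or $\rho_0$. It is Gaussian. Write its covariance as $\cc^2$ and put $\cs=(1-\cc^2)^{1/2}$. Modulo $\cI$, both $\cc$ and $\cs$ are functions of $C$ from $\cD$. By \eqref{kms},
\begin{equation}\label{cs}
\gamma(\cc f)\vr^{1/2}=\vr^{1/2}\gamma(\cs f),\qquad \|\vr^{1/2}\gamma(f)\|_2=\sqrt2\,\|\cc f\| .
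\end{equation}
Let $\Theta=U_1\cdots U_m$. On $\cA$, with the Hilbert--Schmidt norm, define
$$
\sL(f)Z=\gamma(f)Z,\qquad \sR(f)Z=\Theta Z\Theta\gamma(f),\qquad a(f)=2^{-1/2}\big(\sL(\cc f)-\sR(\cs f)\big).
$$
Since $\bar\cc=\cs$, the $a(f)$ are the annihilation operators of a Fock representation with vacuum $\vr^{1/2}$. The operators $\sL$ and $\sR$ are linear in $a$ and $a^*$.

Fix a free ultrafilter on the values of $L$ and form the ultraproduct of these Hilbert spaces. The operators $a(E_Lf)^*$ generate from the vacuum a copy of the Fock space $\fF$ over $L^2(A)^{4c}$. On $\fF$ the operators $\sL(f)$ and $\sR(f)$ act irreducibly and in a universal way. By a \emph{polynomial} we mean a fixed polynomial in fields $\gamma(E_Lf)$. By \eqref{cs} the vectors $b\vr^{1/2}$, with $b$ a polynomial, are dense in $\fF$.

A convergent sequence of rotations $g$ is \emph{tame} if $gC\equiv Cg$. It is \emph{neutral} if in addition $hg\equiv h$. The tame sequences form a group containing $u_j$ and $p_j$, and the neutral ones form a normal subgroup.

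\begin{lemma}\label{l:fock}
Let $G,G'$ be Gaussian unitaries with tame rotations $g,g'$, such that $G'$ is even and $g'g$ is neutral. Let $\vr_1=\vr$, or else let $\vr=\rho_0$ and $\vr_1=\rho$. Then $\Psi=G\vr_1^{1/2}G'$ satisfies
\begin{equation}\label{number}
\|a(f)\Psi\|_2\le\|K_1f\|+\|K_2f\|\qquad\text{with }K_1,K_2\in\cI .
\end{equation}
Its ultralimit lies in $\fF$, and up to a phase it is determined by the limits of $g$, $g'$ and the covariances.
\end{lemma}

\begin{proof}
Let $\cc_1,\cs_1$ belong to $\vr_1$. By \eqref{cs}, $\Psi$ is annihilated by $\sL(g\cc_1f)-\sR(g'^{-1}\cs_1f)$. Hence
$$
\sqrt2\,a(gf)\Psi=\sL\big((\cc g-g\cc_1)f\big)\Psi-\sR\big((\cs g-g'^{-1}\cs_1)f\big)\Psi .
$$
We have $\|\sR(f)\Psi\|_2=\sqrt2\|\cc_1g'f\|$. Lemma \ref{l:calc} gives $\cc g-g\cc_1\equiv0$ and $\cc_1g'(\cs g-g'^{-1}\cs_1)\equiv\cc\cs(g'g-1)\equiv0$. This proves \eqref{number}.

Given $\eps>0$, there is thus a finite-dimensional space $\mathcal V$ such that, for large $L$, the expected number of particles of $\Psi$ orthogonal to $E_L\mathcal V$ is less than $\eps$. So $\Psi$ is within $\sqrt\eps$ of the Fock space over $E_L\mathcal V$, and its ultralimit lies in $\fF$. There it is the vacuum of a Bogoliubov transform of an irreducible representation, and so it is unique up to a phase.
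\end{proof}

We record three consequences.
\begin{enumerate}
\item[(F1)] If $g$ is neutral, then $\det g$ is eventually constant and is determined by the limit of $g$. Indeed, it is the parity of the vector $G\vr^{1/2}$.
\item[(F2)] If $G$ is even and $g$ is neutral, then $Z\mapsto GZ$ preserves $\fF$. It commutes with $\sR$ and rotates $\sL$ by $g$, so it is determined up to a phase by the limit of $g$.
\item[(F3)] If $G$ is even and $g$ is tame, the same holds for $\Ad G:Z\mapsto GZG^*$, which rotates both $\sL$ and $\sR$. The maps $\sigma_\tau$ and $Z\mapsto Z^*$ act on $\fF$ in a universal way.
\end{enumerate}

The phases left open in (F2) will be fixed by means of the next lemma.

\begin{lemma}\label{l:phase}
\textup{(a)} Let $G$ be an even Gaussian unitary with tame rotation. The ultralimit of $\omega(G^*\sigma_\tau(G))$ equals $\hat\mu(\tau)=\int e^{i\tau\la}d\mu$, where $\mu$ is a probability measure with $\int e^\la d\mu=1$.

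\textup{(b)} If $\mu,\mu'$ are two such measures and $\hat\mu'(\tau)=\kappa(\tau)\hat\mu(\tau)$ for a character $\kappa$ of $\R$, then $\kappa=1$.
\end{lemma}

\begin{proof}
(a) Put $\vr'=G^*\vr G$ and $\nabla Z=\vr'Z\vr^{-1}$. Then $\omega(G^*\sigma_\tau(G))=\hat\mu_L(\tau)$, where $\mu_L$ is the spectral measure of $\log\nabla$ in the vector $\vr^{1/2}$. Its spectral measure in the vector $\vr'^{1/2}$ is $e^\la\mu_L$.

By Lemma \ref{l:fock}, $\vr'^{1/2}$ is within $\eps$ of some $b\vr^{1/2}$, with $b$ a polynomial, along the ultrafilter. Since $\nabla^{1/2}b\vr^{1/2}=\vr'^{1/2}b$, we get
$$
\int_{\la>R}e^\la d\mu_L\le\big(\eps+e^{-R/2}\|b\|\big)^2 .
$$
The measure belonging to $G^*$ is the reflection of $e^\la\mu_L$. So the same bound for $G^*$ controls the lower tail of $\mu_L$. Thus $\mu_L$ and $e^\la\mu_L$ are both tight, which gives (a).

(b) The character is continuous at $0$, so $\mu'$ is a translate of $\mu$. The normalization forces the shift to vanish.
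\end{proof}

\subsection{Localization of the strings}
We now show that, up to a neutral factor, $P_j$ is a product of operators which act on the two blocks adjacent to $B_j$. Put $\Sigma_j=\chi_jp_j\chi_j$ for $1\le j\le m$. By Lemma \ref{l:flat}, the limit of $\Sigma_j$ is multiplication by the real continuous function $1-2\cos^2\angle(e(z),e(z'))$ on $A_j$. This function equals $1$ at $a_j$ and $-1$ at $b_j$.

\begin{lemma}\label{l:kink}
After changing the sign of one component of $E_L$ for certain $L$, there are tame rotations $v_j$ of the block $A_j$, extended by the identity, with the following properties. Their limits are universal, $\det v_j=1$ for large $L$, and $hv_j\equiv h(\Sigma_j+1-\chi_j)$. Moreover, $v_j^2$ and, for $j<m$, $p_jv_ju_{j+1}v_{j+1}$ are neutral.
\end{lemma}

\begin{proof}
Work on the range of $\chi_j$, write $\Sigma=\Sigma_j$, and put
$$
J=i(2C_j-1),\qquad Y=\Sigma+(1-\Sigma^2)J .
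$$
These matrices are real. Modulo $\cI$ we have $\Sigma J\equiv J\Sigma$ and $J^2\equiv4h-1$, and \eqref{local} gives $h(1-\Sigma^2)\equiv0$. Therefore
\begin{equation}\label{YY}
Y^*Y\equiv\Sigma^2+(1-\Sigma^2)^2\ge3/4,\qquad hY\equiv h\Sigma .
\end{equation}

Consider the limit of $Y$ on one of the $4c$ components, in the coordinate $y=\log\zeta_j$. There $J=\pm i\tanh\pi D$. Since $1-\Sigma^2$ vanishes at $y=\pm\infty$, we may replace $J$ by $\pm i\sgn D$ at the cost of a compact operator. This gives the singular integral operator $\phi\Pi_\pm+\bar\phi\Pi_\mp$ with $\phi=\Sigma+i(1-\Sigma^2)$. The argument of $\phi$ goes from $0$ to $\pi$, so the index is $\mp1$. Both signs occur $2c$ times. Hence the limit $Y_\infty$ has index zero and a nontrivial kernel.

Choose a real isometry $F_j$ of $\ker Y_\infty$ onto $\ker Y_\infty^*$, and put $Y'=Y+E_LF_jE_L^*$. This sequence is uniformly invertible for large $L$. Otherwise $Y'f_L\to0$ for unit vectors $f_L$ along a subsequence. By \eqref{YY}, $f_L-E_Lf\to0$ along a further subsequence for some unit vector $f$. Then $(Y_\infty+F_j)f=0$, which is impossible.

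Let $v_j$ be the polar part of $Y'$. By \eqref{YY} and Lemma \ref{l:calc}(a), it is tame and $hv_j\equiv h\Sigma$ on the block. In particular $v_j^2$ is neutral. Since $\sum\pi_i=1$, \eqref{local} gives $h\chi_{j+1}p_j\chi_{j+1}\equiv-h\Sigma_{j+1}$. Comparing block by block, we find $hp_j\equiv hv_ju_{j+1}v_{j+1}$. This gives the last neutrality claim.

It remains to arrange the signs $d_j=\det v_j$. If $F_j$ is replaced by $F_j'$, the quotient of the determinants of the two matrices $Y'$ tends to $\det(F_j^{-1}F_j')$. So reversing the orientation of $F_j$ reverses $d_j$. By (F1), $d_jd_{j+1}$ is determined by the limit operators. We can therefore choose the $F_j$ once and for all so that $d_1=\dots=d_m$ for large $L$.

Let $\iota$ change the sign of one component. It commutes with all limit operators other than those built from the $F_j$. Replacing $E_L$ by $E_L\iota$ replaces $F_j$ by $\iota F_j\iota$. This reverses every $d_j$, because the index on that component is odd. We make this replacement whenever $d_1=-1$.
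\end{proof}

Let $V_j$ be a Gaussian unitary with rotation $v_j$. It is even and belongs to $\cA_j$, so all the $U_i$ and $V_j$ commute with each other.

\begin{proposition}\label{p:corr}
The phases of the $V_j$ and the signs of the $P_j$ can be chosen so that all correlation functions of the algebra generated by the $U_j$, $V_j$, $P_j$ and the fields $\gamma(E_Lf)$ converge to universal limits.
\end{proposition}

\begin{proof}
Consider the group of formal words in the symbols $\sigma_\tau(G)$, where $G$ is one of $U_j,V_j,P_j$. Every word has a tame rotation. Let $\cN$ be the normal subgroup generated by
\begin{enumerate}
\item[(i)] $U_j^2$, $P_j^2$, and the commutators among the $U_i$ and $V_j$;
\item[(ii)] $G^{-1}\sigma_\tau(G)$;
\item[(iii)] $V_j^2$ and $N_j=P_jV_jU_{j+1}V_{j+1}$.
\end{enumerate}
All words in $\cN$ have neutral rotations. For (i) the operators equal $1$, and (iii) is Lemma \ref{l:kink}. For (ii), with $\vr\propto\rho^\alpha$, Lemma \ref{l:calc}(a) gives
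$$
he^{-i\tau\alpha k}\,g\,e^{i\tau\alpha k}\equiv g\,he^{-i\tau\alpha k}e^{i\tau\alpha k}\equiv hg,
$$
because $he^{-i\tau\alpha k}$ is a function of $C$ from $\cD$. For $\vr=\rho_0$ use $C_0$ in place of $C$.

Moving the fields to the left, we see that it suffices to study $\omega(bW)$, with $b$ an even monomial in the fields and $W$ a word.

\emph{Words outside $\cN$.} Modulo $\cN$ such a word is a nontrivial product $\prod U_j^{\epsilon_j}V_j^{\epsilon_j'}$ with exponents $0$ or $1$. Replace each $v_j$ by $\Sigma_j$ on its block. The resulting function equals $(-1)^{\epsilon_j}$ at $a_j$ and $(-1)^{\epsilon_j+\epsilon_j'}$ at $b_j$, so it equals $-1$ at some endpoint.

In the coordinate $y$ of that block take real unit vectors $f_n=n^{-1/2}f(y/n\pm n)$ moving to that endpoint, with $f\in C_c^\infty$. They tend weakly to zero, and $(C_j-\frac12)f_n\to0$. Since limits of sequences in $\cI$ are compact, $(\cc-\cs)f_n\to0$ and $(g+1)f_n\to0$, where $g$ is the limiting rotation of $W$. Up to errors that vanish as $L\to\infty$ and then $n\to\infty$, the operator $\gamma=\gamma(E_Lf_n)$ has square $1$, commutes with $b$, anticommutes with $W$, and by \eqref{cs} commutes with $\vr^{1/2}$. Hence $\omega(bW)$ is close to $\omega(\gamma bW\gamma)$, and thus to $-\omega(bW)$. So $\omega(bW)\to0$.

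\emph{Words in $\cN$.} Take two ultralimits, for the same chain or for two chains with the same limit operators. Both act on $\fF$. By (F2), the two actions of $W\in\cN$ differ by a phase $\kappa(W)$. Then $\kappa$ is a character of $\cN$. By (F3) it is invariant under conjugation by all words and under $\sigma_\tau$. We must make it trivial on the generators.

It is trivial on (i). On (ii), $\tau\mapsto\kappa(G^{-1}\sigma_\tau(G))$ is a character of $\R$, which is trivial by Lemma \ref{l:phase}.

For (iii), choose a polynomial $b_j$ for which the ultralimit of $\omega(b_jV_j^2)$ has modulus one. This modulus is universal. Fix the phase of $V_j$, for every $L$ and every chain, so that $\omega(b_jV_j^2)\ge0$. Then $\kappa(V_j^2)=1$. The relation $P_j^2=1$ and invariance now give
$$
\kappa(N_j)^2=\kappa(V_j^2)\,\kappa(V_{j+1}^2)=1 .
$$
So there is a polynomial $b_j'$ such that all ultralimits of $\omega(b_j'N_j)$ are $\pm1$. Fix the sign of $P_j$ so that $\operatorname{Re}\omega(b_j'N_j)\ge0$. Then $\kappa=1$, and all ultralimits agree.
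\end{proof}

\section{Derivation of the scaling limits}\label{s:final}

\subsection{Proof of Theorem \ref{t:ent}}\label{s:pf1}
By Lemma \ref{l:rdm} and Proposition \ref{p:gauss}, we must show that
\begin{equation}\label{Delta}
S_\alpha(\rho)-S_\alpha(XX^*)
\end{equation}
has a universal limit $\Delta_\alpha$. Take $\vr=\rho^\alpha/\Tr\rho^\alpha$.

For $\alpha\ne1$ and $p=2\alpha$ we have
$$
\Tr(XX^*)^\alpha/\Tr\rho^\alpha=\|T(\vr^{1/p})\|_p^p .
$$
This has a universal limit by Propositions \ref{p:transfer} and \ref{p:corr}. The limit is positive, because $T$ is an involution which is uniformly bounded in $\|\cdot\|_p$.

Let $\alpha=1$, and let $\bar\rho$ be the average of $\rho$ under conjugation by the group generated by $U_2,\dots,U_m$. On each joint eigenspace of these parities, acting from the left, $T$ is right multiplication by a unitary. So $XX^*$ has the same average $\bar\rho$. Hence \eqref{Delta} equals $\mathsf S(XX^*\|\bar\rho)-\mathsf S(\rho\|\bar\rho)$, where $\mathsf S$ is the relative entropy.

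We use Frenkel's formula \cite{Fr} in the form given in \cite{HT}. It also holds in infinite dimensions \cite{Je}:
$$
\mathsf S(\rho'\|\bar\rho)=\int_1^\infty\Big(\frac{\Tr(\rho'-\la\bar\rho)_+}{\la}+\frac{\Tr(\bar\rho-\la\rho')_+}{\la^2}\Big)d\la .
$$
For $\rho'=\rho$ and $\rho'=XX^*$, each numerator is determined by the trace norm of an expression of degree two in $\rho^{1/2}$. It converges by Proposition \ref{p:transfer} with $d=2$ and $p=1$. Both numerators are at most one, and the first vanishes for $\la\ge2^m$. Dominated convergence completes the proof. \qed

\subsection{Proof of Theorem \ref{t:neg}}
Take $\vr=\rho_0$. Write $\cA=\cA'\otimes\cA''$ and $\vr=\vr'\otimes\vr''$, where the second factor belongs to $\Lambda$. Every $Z\in\cA$ has a Schmidt decomposition $\sum s_nZ_n'\otimes Z_n''$ with respect to the Hilbert--Schmidt inner products. Let $\|Z\|_{(p)}$ be the $\ell^p$ quasinorm of $(s_n)$. Applying the Cauchy--Schwarz inequality in each factor, and then H\"older's inequality, we get
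\begin{equation}\label{schmidt}
\|(Z_1Z_2^*)^\Gamma\|_1\le\|Z_1\|_{(1)}\|Z_2\|_{(1)},\qquad \|Z\|_{(1)}\le\|Z\|_2^{2/3}\|Z\|_{(1/2)}^{1/3}.
\end{equation}

\emph{A uniform bound.} Every product of the $P_j$ has the form $NW$, with $N\in\cN$ and $W$ a product of $U_i$'s and $V_j$'s. So $X$ is a fixed linear combination of terms $W'\rho^{1/2}NW$, where $W$ and $W'$ are products of unitaries on the single blocks.

The vector $\Psi=\rho^{1/2}N$ is Gaussian. By the Bloch--Messiah normal form \cite{BM}, up to a phase,
$$
\Psi=a_1^*\cdots a_r^*\prod_n\big(\cos\theta_n+\sin\theta_n\,a_{r+2n-1}^*a_{r+2n}^*\big)\vr^{1/2}
$$
for suitable orthonormal modes. The nonzero eigenvalues of the quadratic form $\|a(f)\Psi\|_2^2$ are $1$, taken $r$ times, and the numbers $\sin^2\theta_n$. So \eqref{number} shows that $r+\sum|\sin\theta_n|^{1/2}\le M$.

Splitting the fields according to the blocks, we write each $a_n^*$ as a sum of $2m$ tensor products of contractions. Since $\|\cdot\|_{(1/2)}^{1/2}$ is subadditive and $\vr^{1/2}$ is a product,
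$$
\|\Psi\|_{(1/2)}^{1/2}\le(2m)^r\prod_n\big(1+4m^2|\sin\theta_n|^{1/2}\big)\le M .
$$
Hence $\|X\|_{(1/2)}\le M$. By \eqref{schmidt}, $\mathcal E^L$ is bounded.

\emph{Approximation.} Fix an ultrafilter. By Lemma \ref{l:fock}, $\rho^{1/2}$ defines a vector in $\fF$ which is universal up to a phase. This phase does not affect $XX^*$. Right multiplication by $N$ is conjugate, under $Z\mapsto Z^*$, to left multiplication by $N^{-1}$. So it acts on $\fF$ in a universal way by the proof of Proposition \ref{p:corr}.

Call $G_1\vr'^{1/2}G_2$ \emph{admissible} if $G_1,G_2$ are fixed monomials in $U_j$, $V_j$ and the generators $U_1\cdots U_{j-1}\gamma(\chi_jE_Lf)$ of $\cA_j$, with $j\notin\Lambda$. Define admissible elements of $\cA''$ likewise. Inner products of admissible elements have universal limits, by Proposition \ref{p:transfer} with $p=2$ and polarization. By the previous paragraph, $X$ is within $\eps$, in $\|\cdot\|_2$, of a universal linear combination of tensor products of admissible elements. We may assume that the factors occurring on each side have a nonsingular limiting Gram matrix.

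Let $X_\eps$ be the orthogonal projection of $X$ onto the tensor product of the two spans of these factors. Its coefficients have universal ultralimits. Also $\|X-X_\eps\|_2\le\eps$ along the ultrafilter, and $\|X_\eps\|_{(1/2)}\le\|X\|_{(1/2)}$, since the projection is a tensor product. By \eqref{schmidt},
$$
\big\|(XX^*-X_\eps X_\eps^*)^\Gamma\big\|_1\le M\eps^{2/3}.
$$

Now $(X_\eps X_\eps^*)^\Gamma$ is an expression of degree two in $(\vr'\otimes\vr''^T)^{1/2}$, with coefficients of the form $G'\otimes G''^T$. The correlation functions of such operators factorize. Transposition merely reverses the order of the factors and the signs of the times. So they have universal limits by Proposition \ref{p:corr}. By Proposition \ref{p:transfer}, the ultralimit of $\|(X_\eps X_\eps^*)^\Gamma\|_1$ is universal. Letting $\eps\to0$, we see that all ultralimits of $\mathcal E^L$ equal the same universal number.

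\emph{Positivity.} Take $i\notin\Lambda$ and $j\in\Lambda$. In each of $A_i$ and $A_j$ choose three real orthonormal functions. The even polynomials in their fields form two commuting copies of $\C^{2\times2}$. In the Fock representation of $Q_\infty$ there is an even unit vector in which these two qubits are in a maximally entangled state $\Phi$.

A Hardy function cannot vanish on an interval, so the vacuum is cyclic for the fields in $A_i$. Thus this vector is approximated by an even polynomial $b$ in those fields, applied to the vacuum. On products of even operators the states $\rho_A$ and $\rho$ agree. Forming the qubits on the lattice from the orthonormalized $E_Lf$, we get, for large $L$,
$$
\Tr\big(b\rho_Ab^*\,\mathsf W\big)\le-\tfrac14,\qquad \mathsf W=\tfrac12-|\Phi\rangle\langle\Phi| .
$$
But $\mathsf W^\Gamma$ is a projection and $(b\rho_Ab^*)^\Gamma=b\rho_A^\Gamma b^*$. So the negative part of $\rho_A^\Gamma$ has trace at least $1/(4\|b\|^2)$, uniformly in $L$. \qed

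\subsection{Two blocks: the correlation functions}
Let $m=2$ and $c=1$. Write $U=U_2$ and $P=P_1$, and take $\vr=\rho^\alpha/\Tr\rho^\alpha$. Put
$$
f_U(k)=\frac{\sinh(tk/2)}{\sinh(k/2)},\qquad f_P(k)=-\frac{\sinh((1-t)k/2)}{\sinh(k/2)} .
$$
For a word $W=\sigma_{\tau_1}(G_1)\cdots\sigma_{\tau_n}(G_n)$ with $G_l\in\{U,P\}$, let
$$
\phi_W(k)=\sum_l(-1)^{l-1}f_{G_l}(k/\alpha)e^{-i\tau_lk}.
$$
Call $W$ \emph{balanced} if $n$ is even and $\phi_W(0)=0$. Since $f_U(0)-f_P(0)=1$, this means that $W$ reduces to $1$, by $U^2=P^2=1$, once the times are erased. The balanced words form the group generated by the words $W^{-1}\sigma_\tau(W)$, with $W$ arbitrary.

\begin{lemma}\label{l:two}
The limit $\omega_\infty$ of $\omega$ vanishes on unbalanced words. On balanced words it is nonzero, and
\begin{equation}\label{cocycle}
\frac{\omega_\infty(WW')}{\omega_\infty(W)\,\omega_\infty(W')}=e^{-\mathsf B(W,W')},\qquad
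\mathsf B(W,W')=\int_\R\frac{\overline{\phi_W(k)}\,\phi_{W'}(k)}{k(1-e^{-k})}\,dk .
\end{equation}
\end{lemma}

\begin{proof}
For $z\in(b_1,b_2)$ define $\varphi\in(0,\pi/2)$ by $\tan\varphi=|e_2(z)/e_1(z)|$. Then $\zeta$ is an increasing affine function of $-\cot2\varphi$. At $z=a_2$ we have $\zeta=0$ and $\cos^2\varphi=e_1^2/\zeta'=x$, that is, $2\varphi=\pi(1-t)$. After multiplying $\zeta$ by a positive constant, the angle $2\varphi-\pi(1-t)$ therefore equals $\arg(1+\zeta e^{i\pi t})$.

By Lemma \ref{l:flat}, in a fixed basis of $\C^2$ the limiting rotations of $U$ and $P$ are multiplication by $\left(\begin{smallmatrix}0&e^{i\theta}\\e^{-i\theta}&0\end{smallmatrix}\right)$, with
$$
\theta_U(y)=\arg(1+e^{y+i\pi t}),\qquad \theta_P(y)=-\arg(1+e^{y+i\pi(1-t)}).
$$
These functions satisfy $\int\theta_G'(y)e^{-i\xi y}dy=\pi f_G(2\pi\xi)$. The flow $\sigma_\tau$ translates $y$ by $\pm2\pi\alpha\tau$. So a word of even length rotates by $\operatorname{diag}(e^{i\vartheta},e^{-i\vartheta})$, where
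$$
\vartheta(y)=\sum_l(-1)^{l-1}\theta_{G_l}(y\pm2\pi\alpha\tau_l),\qquad \vartheta(-\infty)=0,\qquad\vartheta(+\infty)=\pi\phi_W(0).
$$

If $U$ or $P$ occurs an odd number of times, then $W\notin\cN$ and $\omega_\infty(W)=0$. Otherwise $W$ acts on $\fF$. In the coordinate $e^{y/\alpha}$, each of the four components of $\cc^2$ is the compression of a Hardy projection to a half-line. Thus $\fF$ is the vacuum Fock space of four complex chiral fermions on $\R$, and the fields $\sR$ live on the other half-line. By (F2), $W$ is a phase times the product of the four implementers of $e^{i\vartheta}$, extended by $1$.

We use the standard description of these implementers \cite{CR}, extended by continuity in $H^{1/2}$. If $e^{i\vartheta}$ has nonzero winding number, the implementer changes the charge and has expectation zero. This happens when $\phi_W(0)\ne0$. If the winding number is zero, it is a Weyl operator with nonzero expectation. In that case the quotient in \eqref{cocycle} equals $\exp(-\Tr\cc\,\vartheta_W\cs^2\vartheta_{W'}\cc)$ for each fermion. In Fourier variables $\cc^2=(1+e^{\mp2\pi\alpha\xi})^{-1}$, and
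$$
\int_\R\cc^2(\xi)\,\cs^2(\xi+\eta)\,d\xi=\frac{\pm\eta}{e^{\pm2\pi\alpha\eta}-1}.
$$
For either sign this gives the value $\frac14\mathsf B(W,W')$ for the trace.
\end{proof}

\subsection{Two blocks: a solvable model}
The argument of Section \ref{s:pf1} applies to any sequence of triples $(\rho,U,P)$ with convergent correlation functions. It shows that $\Delta_\alpha$ depends only on $\omega_\infty$. We now construct a second sequence with the same $\omega_\infty$.

Let $\eps\to0$. Replace $t$ by rational numbers $t_\eps\to t$, still denoted by $t$, with denominator $d$. Consider the tensor product of $\ell^2(d^{-1}\Z)$ with the Fock space of bosons $\mathsf b_1,\mathsf b_2,\dots$. On the first factor let $\mathsf q$ be the position operator and $\mathsf T^s$ the translation by $s$. Let $\mathsf C$ be the involution which reverses the signs of $\mathsf q$ and of all $\mathsf b_n$. Put
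\begin{gather*}
H=\tfrac12\mathsf q^2+\sum_nn\,\mathsf b_n^*\mathsf b_n,\qquad \rho=e^{-\eps H}/\Tr e^{-\eps H},\\
\mathcal W_G=\mathsf T^{f_G(0)}\exp\sum_n\frac{f_G(\eps n)}{\sqrt n}(\mathsf b_n^*-\mathsf b_n),\qquad U=\mathcal W_U\mathsf C,\qquad P=\mathcal W_P\mathsf C .
\end{gather*}
Then $U$ and $P$ are selfadjoint unitaries.

\begin{lemma}\label{l:model}
The correlation functions of this model converge to $\omega_\infty$.
\end{lemma}

\begin{proof}
For a word of odd length, the factor on $\ell^2(d^{-1}\Z)$ has at most one nonzero diagonal entry, so the expectation is $O(\eps^{1/2})$. An unbalanced word of even length shifts $\mathsf q$ and has expectation zero.

A balanced word is the product of a phase, a Weyl operator with amplitudes $n^{-1/2}\phi_W(\alpha\eps n)$, and a factor $e^{iO(\eps)(\mathsf q+O(1))}$. The expectation of the last factor tends to one. The phase, and the logarithm of the thermal expectation of the Weyl operator, are convergent Riemann sums. So there is a limit $\omega_0$, which is nonzero on balanced words. The Weyl relations show that it satisfies \eqref{cocycle}, and that for every word $W$
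$$
\omega_0(W^{-1}\sigma_\tau(W))=\exp\Big(-\int_0^\infty\frac{|\phi_W(k)|^2}k\Big[(1-\cos\tau k)\coth\frac k2+i\sin\tau k\Big]dk\Big).
$$
This is a characteristic function. It is analytic near the strip $-1\le\operatorname{Im}\tau\le0$ and equals $1$ at $\tau=-i$. So its measure satisfies $\int e^\la d\mu=1$.

By \eqref{cocycle}, $\omega_\infty/\omega_0$ is a character of the group of balanced words, and it is invariant under $\sigma_\tau$. By Lemma \ref{l:phase} it is trivial on all $W^{-1}\sigma_\tau(W)$. These words generate the group.
\end{proof}

\subsection{Proof of Theorem \ref{t:xx}}
We compute the limit of \eqref{Delta} in the model. Multiplying $X=T(\rho^{1/2})$ by $e^{i\pi U/4}$ on the left and by $e^{i\pi P/4}$ on the right, we may take $X=2^{-1/2}(\rho^{1/2}+iU\rho^{1/2}P)$.

\emph{The operator $X$ is Gaussian.} For one boson and real $\xi,\eta$,
$$
e^{\xi(\mathsf b^*-\mathsf b)}\,r^{\mathsf b^*\mathsf b}\,e^{-\eta(\mathsf b^*-\mathsf b)}
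=e^{r\xi\eta-(\xi^2+\eta^2)/2}\,e^{(\xi-r\eta)\mathsf b^*}\,r^{\mathsf b^*\mathsf b}\,e^{(\eta-r\xi)\mathsf b}.
$$
For $r=e^{-k/2}$ we have $f_U-rf_P=e^{-(1-t)k/2}$ and $f_P-rf_U=-e^{-tk/2}$. Completing the square in $\mathsf q$ as well, we obtain, with a constant $\varkappa>0$,
$$
U\rho^{1/2}P=\mathcal W_U\rho^{1/2}\mathcal W_P^*=\varkappa\,\rho^{(1-t)/2}\psi\,\rho^{t/2},\qquad
\psi=\mathsf T^1e^{\sum\mathsf b_n^*/\sqrt n}\,e^{-\sum\mathsf b_n/\sqrt n}.
$$
Both $\rho$ and $\psi$ preserve the sectors $\mathsf q\in\nu+\Z$, $\nu\in\{0,1/d,\dots,1-1/d\}$. By the boson--fermion correspondence \cite[Lecture 5]{KR}, each sector is a Fock space of fermions $\mathsf a_j$, $j\in\Z$. In it $\psi=\sum\mathsf a_j^*$, and $\eps H$ is the free Hamiltonian with energies $k_j=\eps(\nu+j+\frac12)$. Thus in each sector
$$
X=2^{-1/2}\rho^{(1-t)/2}(1+i\varkappa\psi)\rho^{t/2}.
$$

For $z\notin(-\infty,0]$ put
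$$
\mathsf m(z)=\varkappa^2\sum_j\frac{e^{-(1-t)k_j}}{z+e^{-k_j}}\sim\frac{\varkappa^2}\eps\,\frac\pi{\sin\pi t}\,z^{-t}\qquad(\eps\to0),
$$
uniformly in $\nu$. If the sector has weight $\mathsf p_\nu$ in $\rho$, then it has weight $\mathsf p_\nu\mathsf m(1)$ in $U\rho U$. These weights sum to one, so $\mathsf m(z)\to z^{-t}$ uniformly in $\nu$. In particular the weight of the sector in $XX^*$ is $\mathsf p_\nu'=\mathsf p_\nu(1+o(1))$.

\emph{The spectrum in one sector.} We have $\|\rho^{(1-t)/2}\mathsf a_j^*\rho^{t/2}\|_p\le e^{-\min(t,1-t)|k_j|/2}\|\rho^{1/2}\|_p$ for all $p>0$. So for fixed $\eps$ we may truncate $\psi$ to finitely many modes, discard the remaining tensor factor, and remove the truncation at the end.

Adjoin a Majorana operator $\gamma_0$. The substitution $\mathsf a_j\mapsto-i\gamma_0\mathsf a_j$ preserves the anticommutation relations and $\rho$, and it turns $1+i\varkappa\psi$ into $e^{\varkappa\gamma_0\psi}$. Hence $XX^*$ is a multiple of a positive element of a complex spin group. By the Cartan decomposition it is unitarily equivalent to a Gaussian operator. Let $O=\Ad\rho$ and $O'=\Ad XX^*$ act on the span of $\gamma_0,\mathsf a_j^*,\mathsf a_j$. Then the entropies of the normalized states in the sector differ by
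\begin{equation}\label{shift}
S_\alpha(XX^*)-S_\alpha(\rho)=\tfrac12\Tr\big[\eta_\alpha((1+O')^{-1})-\eta_\alpha((1+O)^{-1})\big].
\end{equation}

In the coordinates $s\gamma_0+\sum(x_j\mathsf a_j^*+y_j\mathsf a_j)$, the matrix $O$ has diagonal entries $1,e^{-k_j},e^{k_j}$. The matrix $G=\Ad e^{\varkappa\gamma_0\psi}$ and its adjoint act by
\begin{align*}
G:&\quad s'=s+\varkappa\textstyle\sum y_j,\quad x_j'=x_j-\varkappa(s+s'),\quad y_j'=y_j,\\
G^*:&\quad s'=s-\varkappa\textstyle\sum x_j,\quad y_j'=y_j+\varkappa(s+s'),\quad x_j'=x_j .
\end{align*}
We have $O'=O^{(1-t)/2}GO^tG^*O^{(1-t)/2}$. So $O'-O$ has rank at most four, and $O'$ is similar to $O^{1-t}GO^tG^*$.

Use as unknowns $s$, $x_j$ and the images $s'$, $y_j'$ under $G^*$. After row operations, $\det(z+O')$ is, up to sign, the determinant of the linear forms
\begin{gather*}
s'-s+\varkappa\textstyle\sum x_j,\qquad zs+s'+\varkappa\sum e^{tk_j}y_j',\\
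(z+e^{-k_j})x_j-\varkappa e^{-(1-t)k_j}(s'-zs),\qquad (z+e^{k_j})y_j'-\varkappa z(s+s').
\end{gather*}
Eliminating $x_j$ and $y_j'$, and writing $\tilde{\mathsf m}(z)=\mathsf m(1/z)$, we find
$$
\frac{\det(z+O')}{\det(z+O)}=\frac{(z+\tilde{\mathsf m})(1+\mathsf m)+(1+z\mathsf m)(1+\tilde{\mathsf m})}{1+z}.
$$
As the truncation is removed and then $\eps\to0$, this tends, locally uniformly in $z$ and uniformly in $\nu$, to
\begin{equation}\label{det}
\mathsf D(z)=\frac{2(1+z^t)(1+z^{1-t})}{1+z}.
\end{equation}

Let $\xi$ be the odd function equal to $\delta_t/\pi$ for $k>0$. The Herglotz representations of $\log(1+z^t)$, $\log(1+z^{1-t})$ and $\log(1+z)$ give
$$
\mathsf D'(z)/\mathsf D(z)=\int_\R\xi(k)\,\partial_k(z+e^k)^{-1}dk .
$$
Taking Taylor coefficients at $z=1$, we conclude that
$$
\Tr\big[f((1+O')^{-1})-f((1+O)^{-1})\big]\to\int_\R\xi(k)\,\partial_kf\big((1+e^k)^{-1}\big)\,dk
$$
for all polynomials $f$. Since $\xi$ and the rank of the perturbation are bounded, \eqref{sob} extends this to $f=\eta_\alpha$. For $\alpha\ne1$,
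$$
\partial_k\eta_\alpha\big((1+e^k)^{-1}\big)=\frac\alpha{1-\alpha}\Big(\frac1{e^k+1}-\frac1{e^{\alpha k}+1}\Big),
$$
and for $\alpha=1$ this derivative is $-k/(4\cosh^2(k/2))$. Hence \eqref{shift} tends, uniformly in $\nu$, to minus the value of $\Delta_\alpha$ stated in the theorem.

\emph{Summing over the sectors.} For $\alpha\ne1$ the result follows at once from $\mathsf p_\nu'/\mathsf p_\nu\to1$. For $\alpha=1$, the total difference $S_1(XX^*)-S_1(\rho)$ is the $\mathsf p'$-average of \eqref{shift} plus
$$
\sum_\nu(\mathsf p_\nu'-\mathsf p_\nu)\,\eps\langle H\rangle_\nu-\sum_\nu\mathsf p_\nu'\log(\mathsf p_\nu'/\mathsf p_\nu),
$$
where $\langle\,\cdot\,\rangle_\nu$ is the expectation for $\rho$ in the sector. The bosonic part of $\eps\langle H\rangle_\nu$ does not depend on $\nu$, and $\eps\langle\mathsf q^2\rangle_\nu$ is bounded. So both sums tend to zero. \qed

\subsection{Further open problems}
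We have no closed formula for $\Delta_1$ when $c=1/2$. The analogue of $\psi$ is then a vertex operator of dimension $1/4$, which is not a free fermion. We also have no closed formula for the limit in Theorem \ref{t:neg}, and the proofs give no rate of convergence. Finally, we use the free fermion structure throughout, so interacting chains are not covered.

\section{Examples}\label{s:ex}

\begin{example}\label{e:xy}
Consider the XY chain
$$
-\sum_n\Big(\frac{1+\mathsf g}2\sigma^x_n\sigma^x_{n+1}+\frac{1-\mathsf g}2\sigma^y_n\sigma^y_{n+1}+\mathsf h\,\sigma^z_n\Big).
$$
Up to a relabeling of the Majorana operators, its ground state has the symbol
$$
q=\frac12\begin{pmatrix}1&i\phi\\-i\bar\phi&1\end{pmatrix},\qquad
\phi(\theta)=\frac{\cos\theta-\mathsf h-i\mathsf g\sin\theta}{|\cos\theta-\mathsf h-i\mathsf g\sin\theta|}.
$$
At a jump $\phi$ changes sign, so the two limits of $q$ are complementary projections. If $\mathsf g\ne0$ and $|\mathsf h|=1$, there is one jump and $c=1/2$. Thus the limits in Theorems \ref{t:ent} and \ref{t:neg} are the same along the whole Ising critical line. If $\mathsf g=0$ and $|\mathsf h|<1$, there are two jumps and $c=1$. Theorem \ref{t:xx} therefore applies to the XX chain at every filling.
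\end{example}

\begin{example}
Let $c=1$ and $x=1/2$. Then $\delta_{1/2}(k)=2\arctan e^{-k/2}$. An integration by parts gives $\Delta_1=\frac12(1-\log2)$, so
$$
\lim_{L\to\infty}I_1^L=\frac12-\frac16\log2 .
$$
As $x\to0$ we have $\delta_t(k)\sim\frac{\pi t}2\coth\frac k2$, which leads to $\Delta_1\sim\frac\pi8\sqrt x$. This is the long-distance term predicted in \cite{CCT11}.
\end{example}

\begin{example}
Let $c=1$, and let $\alpha=n\ge2$ be an integer. The product of $z+O$ over the roots of $z^n=(-1)^{n-1}$ is $1+O^n$. So \eqref{shift} and \eqref{det} give the finite product
$$
e^{(n-1)\Delta_n}=\prod_{\substack{0<l<n\\ n-l\ \mathrm{odd}}}\frac{\cos\frac{\pi tl}{2n}\,\cos\frac{\pi(1-t)l}{2n}}{\cos\frac{\pi l}{2n}} .
$$
For $n=2$ this equals $\frac12(1+\sqrt x+\sqrt{1-x})$, in agreement with the prediction of \cite{FPS} for the XX chain.
\end{example}

\end{document}
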